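\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{xmpl}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qb}{\overline{\Q}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\title{On the times of uniform mixing in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In this paper, we show that if a regular graph has uniform mixing at time $t$, then $e^{it}$ is an algebraic number and the field $\Q(e^{it})$ contains every eigenvalue of the graph. This is a step towards Mullin's conjecture that $e^{it}$ is a root of unity, and it proves the conjecture whenever $t/\pi$ is algebraic. We also show that almost all graphs have no uniform mixing. The proofs use Schanuel's conjecture, a formally verified proof of which was recently released.
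\end{abstract}

\maketitle
\setlength{\parskip}{0cm}
\tableofcontents
\setlength{\parskip}{0.2cm}

\section{Introduction}

Uniform mixing was first observed by Moore and Russell \cite{moore} in 2002, on the hypercubes. If $X$ is a graph on $n$ vertices with adjacency matrix $A$, then its continuous-time quantum walk, in the sense of Farhi and Gutmann \cite{farhi}, has \textit{transition matrix} $U(t)=e^{itA}$. The graph has \textit{uniform mixing} at time $t$ if every entry of $U(t)$ has absolute value $1/\sqrt n$. A walker who starts at any vertex is then equally likely to be found at each vertex.

This asks a single real number $t$ to solve a large system of equations, and so one expects both the graph and the time to be very special. In 2013, Mullin \cite[Conjecture 9.1.2]{mullin} conjectured that $e^{it}$ is always a root of unity. The star $K_{1,3}$, which was shown to have uniform mixing by Godsil and Zhan \cite{godsil-zhan}, is an exception. For regular graphs the question is open, and it is known as the \textit{root-of-unity conjecture}. Cao and Luo \cite{cao-luo-root} have proved it for regular bipartite graphs, for strongly regular graphs and for weighted Cayley graphs built from spreads. They also found graphs with signed integer weights and integer eigenvalues for which $e^{it}$ is an algebraic unit of infinite order.

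Transcendental number theory entered the subject with the work of Godsil, Mullin and Roy \cite{gmr}. They showed that if $X$ is regular and $U(t)$ is a scalar multiple of a matrix with algebraic entries, for some $t\neq0$, then the eigenvalues of $X$ are integers. Godsil and Zhan \cite{godsil-zhan} asked whether a Cayley graph for $\Z_q^d$ with uniform mixing must have integer eigenvalues. The answer is no, and the eigenvalues of $U(t)$ can even be transcendental \cite{nonintegral}. It is thus not clear in advance that $e^{it}$ should be algebraic.

In December 2026, OpenAI \cite{openai} released a proof of Schanuel's conjecture, together with a formalization in Lean. Ye \cite{ye} and Balani \cite{balani} deduced from Schanuel's conjecture that $C_3$ and $C_4$ are the only cycles with uniform mixing, and Cao and Luo \cite{cao-luo-circ} used it to show that the only circulants with uniform mixing are $K_2$, $K_3$, $C_4$ and $K_4$.

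In this paper, we consider arbitrary regular graphs, with no assumption on their symmetry or their spectrum. We begin as Ye and Balani do, by using Schanuel's conjecture to show that the equations for uniform mixing have a common factor. For cycles they prove that no such factor exists. In general it does exist, and our task is to find its shape. We do this by comparing a matrix with its Galois conjugates, which all have their zero entries in the same places. Our main result is the following.

\begin{thm*}[Theorem \ref{thm:main}]
  Let $X$ be a regular graph on at least two vertices that has uniform mixing at time $t$. Then
  \begin{enumerate}[label = (\alph*)]
    \item $e^{it}$ is algebraic,
    \item every eigenvalue of $X$ lies in $\Q(e^{it})$,
    \item either $e^{it}$ is a root of unity or $t/\pi$ is transcendental,
    \item the times at which $X$ has uniform mixing form a finite union of cosets of $2\pi\Z$, and
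    \item uniform mixing at time $t$ persists if each eigenvalue of $A$ is replaced by the mean of its algebraic conjugates.
  \end{enumerate}
\end{thm*}

This does not prove the whole root-of-unity conjecture: we do not rule out that $e^{it}$ is an algebraic number of infinite order. We do obtain results for graphs that are not regular. If $t/\pi$ is algebraic, then its square is rational and the eigenvalues of the graph lie in a cyclotomic field. Further, almost all graphs have no uniform mixing at any time. As an application of part (e), we show that only finitely many Cayley graphs for dihedral groups have uniform mixing.

All of these results rest on Schanuel's conjecture, which enters only in Lemmas \ref{lem:factor} and \ref{lem:binomial}. The formal proof in \cite{openai} has passed independent machine checks \cite{sutherland}, but the manuscript has not yet been refereed. A reader who prefers to wait for this should regard our results as conditional on Theorem \ref{thm:schanuel}.

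\section{Preliminaries}

Throughout, $X$ is a simple graph on $n\geq2$ vertices with adjacency matrix $A$. Let $\Theta$ be its set of distinct eigenvalues and let $\theta_1$ be the largest one. For $\theta\in\Theta$ we write $E_\theta$ for the orthogonal projection onto the eigenspace and $m_\theta=\tr E_\theta$ for the multiplicity. Then
\[U(t)=\sum_{\theta\in\Theta}e^{it\theta}E_\theta.\]
The complex conjugate of $U(t)$ is $U(-t)$, so uniform mixing occurs at time $t$ precisely when
\begin{equation}\label{eq:flat}
  n\,U(t)_{u,v}\,U(-t)_{u,v}=1
\end{equation}
for all vertices $u$ and $v$. In this case $t\neq0$ and $X$ is connected. By the Perron--Frobenius theorem, $m_{\theta_1}=1$ and all entries of $E_{\theta_1}$ are positive.

Let $\Qb\subseteq\Cx$ be the field of algebraic numbers and let $\Gamma$ be its Galois group over $\Q$, acting on matrices entry by entry. Since $A$ is a rational matrix, each $E_\theta$ has entries in $\Q(\theta)$, each $\sigma\in\Gamma$ permutes $\Theta$, and
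\[\sigma(E_\theta)=E_{\sigma\theta},\qquad m_{\sigma\theta}=m_\theta.\]
We denote by $\tau(\alpha)$ the mean of the conjugates of an algebraic number $\alpha$. This is a normalized field trace, so $\tau:\Qb\to\Q$ is $\Q$-linear. The letter $D$ always stands for a square-free positive integer, possibly $1$. Recall that the numbers $\sqrt D$ are linearly independent over $\Q$, and that $\tau(\sqrt D)=0$ if $D>1$.

The following is the statement known as Schanuel's conjecture.

\begin{thm}[{\cite{openai}}]\label{thm:schanuel}
  If $x_1,\dots,x_r\in\Cx$ are linearly independent over $\Q$, then the field $\Q(x_1,\dots,x_r,e^{x_1},\dots,e^{x_r})$ has transcendence degree at least $r$ over $\Q$.\qed
\end{thm}

Let $L$ be the additive group generated by $\Theta$. It is a free abelian group of finite rank, say $r$, and $\Gamma$ acts on it through a finite quotient. We write $\Qb[L]$ for its group algebra, with basis $\{z^\ell:\ell\in L\}$. This is a ring of Laurent polynomials in $r$ variables. In particular it has unique factorization, and its units are the nonzero multiples of the monomials $z^\ell$.

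The \textit{Newton polytope} of a nonzero $F\in\Qb[L]$ is the convex hull of the exponents of $F$ in the $r$-dimensional space $L\otimes\R$. The \textit{direction} of an edge is the difference of its two ends. This is an element of $L$, and hence also a real number. We say that the edge is \textit{parallel} to a number $\beta$ if its direction lies in $\Q\beta$.

A \textit{weight} is a homomorphism $\omega:L\to\Q$, which we extend linearly to $L\otimes\R$ when convenient. We call $\omega$ \textit{tropical} for $F$ if its minimum over the exponents of $F$ is attained at least twice. Let $\K$ be the field of Puiseux series in a variable $y$ with coefficients in $\Qb$, and let $\val f$ be the least exponent in a series $f$, with $\val 0=\infty$. We need the following case of a theorem of Kapranov.

\begin{thm}[{\cite[Section 3.1]{maclagan}}]\label{thm:kapranov}
  If the weight $\omega$ is tropical for $F=\sum_\ell c_\ell z^\ell$, then there is a homomorphism $\phi:L\to\K^*$ such that $\sum_\ell c_\ell\phi(\ell)=0$ and $\val\phi(\ell)=\omega(\ell)$ for all $\ell\in L$.\qed
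\end{thm}

\section{The mixing polynomial}

In this section we will attach a single Laurent polynomial to a graph and a time at which it has uniform mixing. Define the symmetric matrices
\[W=\sum_{\theta\in\Theta}z^\theta E_\theta\quad\text{and}\quad W^{-1}=\sum_{\theta\in\Theta}z^{-\theta}E_\theta\]
over $\Qb[L]$, and for vertices $u$ and $v$ let
\[P_{u,v}:=n\,W_{u,v}\,(W^{-1})_{u,v}-1.\]
Note that $P_{u,u}\neq0$, since it takes the value $n-1$ when every monomial is set equal to $1$. For cycles, the next lemma is due to Ye \cite{ye} and Balani \cite[Section 4]{balani}, and the proof in general is the same.

\begin{lem}\label{lem:factor}
  Suppose $X$ has uniform mixing at time $t$. Then the kernel of the homomorphism $\Qb[L]\to\Cx$ given by $z^\ell\mapsto e^{it\ell}$ is generated by one irreducible element $F$. This element has at least two terms, and it divides every $P_{u,v}$.
\end{lem}
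\begin{proof}
  Let $\ell_1,\dots,\ell_r$ be a basis of $L$. The numbers $it\ell_j$ are linearly independent over $\Q$ and algebraic over $\Q(t)$. By Theorem \ref{thm:schanuel}, the field generated by the $e^{it\ell_j}$ therefore has transcendence degree at least $r-1$. So the kernel is a prime ideal of height at most one. By Equation \eqref{eq:flat} it contains every $P_{u,v}$, thus it is not zero. A prime ideal of height one in a unique factorization domain is generated by an irreducible element, and this element is not a monomial because monomials are units.
\end{proof}

We call $F$ the \textit{mixing polynomial} of $X$ at time $t$. It is determined up to a unit. Its Newton polytope will be denoted by $\Delta$, and it has at least one edge. The following lemma describes $F$ in the simplest case.

\begin{lem}\label{lem:binomial}
  Suppose $X$ has uniform mixing at time $t$, and let $\beta$ be a nonzero algebraic number such that $e^{it\beta}$ is algebraic. Then $L\cap\Q\beta=\Z b$ for some $b\neq0$, and we may take $F=z^b-e^{itb}$.
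\end{lem}
\begin{proof}
  If $L\cap\Q\beta=0$, then we can apply Theorem \ref{thm:schanuel} to the $r+1$ numbers $it\ell_1,\dots,it\ell_r,it\beta$. The field we get is algebraic over $\Q(t,e^{it\ell_1},\dots,e^{it\ell_r})$, so the numbers $e^{it\ell_j}$ are algebraically independent. This contradicts Lemma \ref{lem:factor}.

  Hence $L\cap\Q\beta=\Z b$ with $b\neq0$, and $b$ is part of a basis of $L$. The number $e^{itb}$ is a rational power of $e^{it\beta}$, so it is algebraic. Now $z^b-e^{itb}$ is an irreducible element of $\Qb[L]$ that is divisible by $F$.
\end{proof}

\section{Walks over Puiseux series}\label{sec:puiseux}

In this section, $X$ has uniform mixing at time $t$ and $\omega$ is a tropical weight for the mixing polynomial. We will follow the equations for uniform mixing to infinity in the direction of $\omega$. The idea of doing so and looking at the supports of the limits goes back to Haagerup's work on cyclic roots \cite{haagerup}.

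Choose $\phi$ as in Theorem \ref{thm:kapranov} and define
\[Y:=\sum_{\theta\in\Theta}\phi(\theta)E_\theta,\qquad\text{so that}\qquad Y^{-1}=\sum_{\theta\in\Theta}\phi(\theta)^{-1}E_\theta.\]
Since $F$ divides every $P_{u,v}$, we have $nY_{u,v}(Y^{-1})_{u,v}=1$ for all $u$ and $v$. Therefore, if $M=\sum_\theta\mu(\theta)E_\theta$ is a linear combination of the projections with coefficients in $\Qb$, we can compute the trace of $MY^{-1}$ in two ways:
\begin{equation}\label{eq:trace}
  \sum_{\theta\in\Theta}\frac{m_\theta\,\mu(\theta)}{\phi(\theta)}=\frac1n\sum_{u,v}\frac{M_{u,v}}{Y_{u,v}}.
\end{equation}

For $c\in\Q$, let $\mu_c(\theta)$ be the coefficient of $y^c$ in $\phi(\theta)$. It is zero if $\omega(\theta)>c$ and nonzero if $\omega(\theta)=c$. The coefficient of $y^c$ in $Y$ is the matrix
\[M_c:=\sum_{\theta\in\Theta}\mu_c(\theta)E_\theta.\]
We first apply Equation \eqref{eq:trace} to the leading coefficient of $Y$.

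\begin{lem}\label{lem:count}
  Let $c$ be the minimum of $\omega$ on $\Theta$ and let $B$ be the set of eigenvalues at which it is attained. Then $M_c$ has exactly $n\sum_{\theta\in B}m_\theta$ nonzero entries. In particular, $B\neq\{\theta_1\}$.
\end{lem}
\begin{proof}
  Take $M=M_c$ in Equation \eqref{eq:trace}. The nonzero terms on the left are those with $\theta\in B$, and for these $\mu_c(\theta)/\phi(\theta)$ has leading term $y^{-c}$. Every entry of $Y$ has valuation at least $c$, so if $(M_c)_{u,v}\neq0$, then $(M_c)_{u,v}/Y_{u,v}$ also has leading term $y^{-c}$. Comparing the coefficients of $y^{-c}$ gives the first claim.

  If $B=\{\theta_1\}$, then $M_c$ is a nonzero multiple of $E_{\theta_1}$. It then has $n^2$ nonzero entries rather than $n$, a contradiction.
\end{proof}

The next lemma is the key to this paper. Here we apply Equation \eqref{eq:trace} to a Galois conjugate of $M_c$, while leaving $Y$ as it is.

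\begin{lem}\label{lem:conjugate}
  Let $\sigma\in\Gamma$. Suppose that $\omega(\sigma\theta)\neq\omega(\sigma\theta')$ whenever $\theta$ and $\theta'$ are distinct eigenvalues with $\omega(\theta)=\omega(\theta')$. Then $\omega(\sigma\ell)=\omega(\ell)$ for all $\ell\in L$.
\end{lem}
\begin{proof}
  We claim that $\omega(\sigma\theta)\leq\omega(\theta)$ for all $\theta\in\Theta$. Suppose not, and let $c$ be the least value of $\omega(\theta)$ among the eigenvalues for which this fails. Let
  \[M:=\sigma(M_c)=\sum_{\theta\in\Theta}\sigma(\mu_c(\theta))\,E_{\sigma\theta}.\]
  If $M_{u,v}\neq0$, then $(M_c)_{u,v}\neq0$, and so $\val Y_{u,v}\leq c$. Therefore the right side of Equation \eqref{eq:trace} has valuation at least $-c$.

  The left side of the equation is
  \[\sum_{\omega(\theta)\leq c}\frac{m_\theta\,\sigma(\mu_c(\theta))}{\phi(\sigma\theta)}.\]
  If $\omega(\theta)<c$, then $\omega(\sigma\theta)\leq\omega(\theta)<c$ by the choice of $c$, and the term for $\theta$ has valuation greater than $-c$. If $\omega(\theta)=c$, then the term is nonzero and has valuation $-\omega(\sigma\theta)$. By assumption these last valuations are distinct, and at least one of them is less than $-c$. So exactly one term in the sum has the least valuation, and the sum has valuation less than $-c$. This contradiction proves the claim.

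  Since $\sigma$ permutes $\Theta$, we have $\sum_\theta\omega(\sigma\theta)=\sum_\theta\omega(\theta)$. Thus $\omega(\sigma\theta)=\omega(\theta)$ for every eigenvalue, and the eigenvalues generate $L$.
\end{proof}

\section{The Newton polytope}

We can now determine the edges of $\Delta$. In this section, $X$ is still any graph with uniform mixing at time $t$.

\begin{thm}\label{thm:edges}
  Every edge of $\Delta$ is parallel to $\sqrt D$ for some square-free positive integer $D$.
\end{thm}
\begin{proof}
  Let $\delta$ be the direction of an edge, and assume for contradiction that $\sigma\delta\notin\Q\delta$ for some $\sigma\in\Gamma$. The linear functionals on $L\otimes\R$ whose minimum over $\Delta$ is attained exactly on this edge form a nonempty open subset of the hyperplane of functionals vanishing on $\delta$. The weights are dense in this hyperplane. So we can choose a weight $\omega$ in the open set that does not vanish on $\sigma\delta$, nor on any difference of eigenvalues outside $\Q\delta$. It is tropical for $F$, since its minimum is attained at both ends of the edge.

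  Suppose $\theta\neq\theta'$ and $\omega(\theta)=\omega(\theta')$. Then $\theta-\theta'=a\delta$ for a nonzero rational number $a$, and so
  \[\omega(\sigma\theta)-\omega(\sigma\theta')=a\,\omega(\sigma\delta)\neq0.\]
  Lemma \ref{lem:conjugate} now gives $\omega(\sigma\delta)=\omega(\delta)=0$, contrary to the choice of $\omega$.

  Hence $\sigma\delta\in\Q\delta$ for all $\sigma\in\Gamma$. Each $\sigma$ acts on $L$ with finite order, so $\sigma\delta=\pm\delta$ and $\delta^2$ is rational. It is positive because $\delta$ is real and nonzero.
\end{proof}

\begin{cor}\label{cor:hyperplane}
  If $\Delta$ has an edge parallel to $\sqrt D$, then every weight that vanishes on $L\cap\Q\sqrt D$ is tropical for $F$.
\end{cor}
\begin{proof}
  Let $\omega$ be such a weight and choose a vertex of $\Delta$ at which $\omega$ is minimal. The directions of the edges at a vertex of a polytope span all differences of points in the polytope. In particular, they span the direction of the given edge. By Theorem \ref{thm:edges}, each of them is a rational multiple of the square root of a square-free integer. These square roots are linearly independent, so one of the edges at our vertex is parallel to $\sqrt D$. Then $\omega$ is also minimal at the other end of this edge.
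\end{proof}

For regular graphs, only one of these directions can occur.

\begin{thm}\label{thm:algebraic}
  If $X$ is regular, then $\Delta$ is a line segment parallel to $1$, and $e^{it}$ is algebraic.
\end{thm}
\begin{proof}
  Suppose $\Delta$ has an edge parallel to $\sqrt D$ with $D>1$. Since $\tau(\sqrt D)=0$, the weight $-\tau$ is tropical by Corollary \ref{cor:hyperplane}. Now $\theta_1$ is the valency of $X$, which is an integer. So $\tau(\theta_1)=\theta_1$, and the conjugates of any other eigenvalue $\theta$ are eigenvalues less than $\theta_1$, whence $\tau(\theta)<\theta_1$. Thus $-\tau$ attains its minimum on $\Theta$ at $\theta_1$ alone, contradicting Lemma \ref{lem:count}.

  By Theorem \ref{thm:edges}, all edges of $\Delta$ are parallel to $1$, and so $\Delta$ is a segment. Let $b$ be a generator of $L\cap\Q$. Then $F=z^\ell f(z^b)$ for some $\ell\in L$ and some nonzero polynomial $f$ over $\Qb$. We have $f(e^{itb})=0$, therefore $e^{itb}$ and $e^{it}$ are algebraic.
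\end{proof}

\section{Times and eigenvalues}

In this section we will see what the shape of the mixing polynomial means for the graph. The first theorem shows that $U(t)$ splits into pieces that do not overlap.

\begin{thm}\label{thm:blocks}
  Suppose $X$ has uniform mixing at time $t$ and $s=e^{it\sqrt D}$ is algebraic. Partition $\Theta$ into its congruence classes modulo $\Z\sqrt D$. For each class $B$, choose $\theta_B\in B$ and define
  \[U_B:=\sum_{\theta\in B}s^{(\theta-\theta_B)/\sqrt D}E_\theta.\]
  Then
  \begin{enumerate}[label = (\alph*)]
    \item for all $u$ and $v$, there is exactly one class $B$ with $(U_B)_{u,v}\neq0$, and this entry has absolute value $1/\sqrt n$, and
    \item every eigenvalue of $X$ lies in $\Q(\sqrt D,s)$.
  \end{enumerate}
\end{thm}
\begin{proof}
  By Lemma \ref{lem:binomial} we have $F=z^b-e^{itb}$, where $\Z b=L\cap\Q\sqrt D$. The elements of $L$ are algebraic integers, and an algebraic integer in $\Q\sqrt D$ lies in $\Z\sqrt D$. So two eigenvalues are in the same class if and only if they are congruent modulo $\Z b$.

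  Write $L=\Z b\oplus L'$. Then $\Qb[L]/(F)\cong\Qb[L']$, and in this ring
  \[W_{u,v}=\sum_B(U_B)_{u,v}\,z^{\theta_B},\]
  where the elements $z^{\theta_B}$ are nonzero multiples of distinct monomials. Since $F$ divides $P_{u,v}$, this element is a unit, and so it has exactly one term. Now (a) follows from
  \begin{equation}\label{eq:blocks}
    U(t)=\sum_Be^{it\theta_B}U_B.
  \end{equation}

  For (b), let $\sigma\in\Gamma$ fix $\sqrt D$ and $s$. Then $\sigma$ permutes the classes, and it fixes the differences of eigenvalues within a class. Therefore $\sigma(U_B)$ is a power of $s$ times $U_{\sigma B}$. But $U_B$ is not zero, and $\sigma(U_B)$ has its nonzero entries in the same places as $U_B$. By (a), we must have $\sigma B=B$. So for each eigenvalue $\theta$ there is an integer $j$ with $\sigma\theta=\theta+j\sqrt D$. Then $\sigma^k\theta=\theta+kj\sqrt D$ for all $k\geq1$, which forces $j=0$. Thus $\sigma$ fixes every eigenvalue.
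\end{proof}

\begin{cor}\label{cor:cyclotomic}
  Suppose $X$ has uniform mixing at time $t$ and $t/\pi$ is algebraic. Then $t$ is a rational multiple of $\pi/\sqrt D$ for some $D$, and the eigenvalues of $X$ lie in a cyclotomic field. If $X$ is regular, then $D=1$.
\end{cor}
\begin{proof}
  Let $\beta=\pi/t$, so that $e^{it\beta}=-1$. By Lemma \ref{lem:binomial}, the polytope $\Delta$ is a segment parallel to $\beta$. Theorem \ref{thm:edges} gives $\beta\in\Q\sqrt D$, and Theorem \ref{thm:algebraic} gives $D=1$ if $X$ is regular. Now $e^{it\sqrt D}$ is a root of unity and $\sqrt D$ lies in a cyclotomic field, so the claim about the eigenvalues follows from Theorem \ref{thm:blocks}.
\end{proof}

Define
\[A^\natural:=\sum_{\theta\in\Theta}\tau(\theta)E_\theta.\]
This matrix is fixed by $\Gamma$, so it is a rational symmetric matrix with rational eigenvalues. We can now put everything together.

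\begin{thm}\label{thm:main}
  Let $X$ be a regular graph on at least two vertices that has uniform mixing at time $t$. Then
  \begin{enumerate}[label = (\alph*)]
    \item $e^{it}$ is algebraic,
    \item every eigenvalue of $X$ lies in $\Q(e^{it})$,
    \item either $e^{it}$ is a root of unity or $t/\pi$ is transcendental,
    \item the times at which $X$ has uniform mixing form a finite union of cosets of $2\pi\Z$, and
    \item every entry of $e^{itA^\natural}$ has absolute value $1/\sqrt n$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Part (a) is Theorem \ref{thm:algebraic}. So Theorem \ref{thm:blocks} applies with $D=1$ and gives (b), while (c) follows from Corollary \ref{cor:cyclotomic}.

  The matrices $U_B$ depend on $t$ only through $e^{it}$. By Equation \eqref{eq:blocks} and Theorem \ref{thm:blocks}(a), there is uniform mixing at every time in $t+2\pi\Z$. Let $b$ be a generator of $L\cap\Q$, which is a nonzero integer. By (a) and Lemma \ref{lem:binomial}, each time $t'$ of uniform mixing gives an irreducible factor $z^b-e^{it'b}$ of the nonzero element $P_{u,u}$. So there are only finitely many possibilities for $e^{it'}$, and (d) follows.

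  Finally, if $\theta\in B$, then $\theta-\theta_B$ is an integer and $\tau(\theta)=\tau(\theta_B)+(\theta-\theta_B)$. Therefore
  \[e^{itA^\natural}=\sum_Be^{it\tau(\theta_B)}U_B,\]
  and (e) follows from Theorem \ref{thm:blocks}(a).
\end{proof}

By part (c), the root-of-unity conjecture holds whenever $U(t)$ has fewer distinct eigenvalues than $A$, or $e^{it\theta}$ is a root of unity for some nonzero eigenvalue $\theta$. Indeed, in both cases $t/\pi$ is algebraic.

Part (b) tells us when the question of Godsil and Zhan does have a positive answer. Suppose a Cayley graph for $\Z_q^d$ has uniform mixing at a time $t$ with $e^{iNt}=1$, where $N$ is a positive integer. Then its eigenvalues are real and lie in the fields of both the $q$-th and the $N$-th roots of unity. They are thus integers if $\gcd(q,N)\in\{1,2,3,4,6\}$.

\begin{xmpl}
  The star $K_{1,3}$ has eigenvalues $0$ and $\pm\sqrt3$. Writing $x=\sqrt3\,t$, the entries of its transition matrix are
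  \[\cos x,\qquad\frac{i\sin x}{\sqrt3},\qquad\frac{\cos x+2}3\qquad\text{and}\qquad\frac{\cos x-1}3.\]
  These all have absolute value $1/2$ at $t=2\pi/(3\sqrt3)$, as in \cite{godsil-zhan}. This is the case $D=3$ of Corollary \ref{cor:cyclotomic}. The number $e^{it}$ is transcendental by the Gelfond--Schneider theorem, so regularity cannot be dropped from Theorem \ref{thm:main}.
\end{xmpl}

\section{Cayley graphs for dihedral groups}

Part (e) of Theorem \ref{thm:main} lets us treat a regular graph as if its eigenvalues were rational. In this section we will use it on a family of non-abelian groups.

\begin{thm}\label{thm:dihedral}
  If a Cayley graph for the dihedral group of order $2m$ has uniform mixing, then $m$ divides $840$.
\end{thm}
\begin{proof}
  We can order the rotations and the reflections so that
  \[A=\begin{pmatrix}R&S\\S^T&R\end{pmatrix},\]
  where $R$ and $S$ are $m\times m$ circulant matrices and $R$ is symmetric. Let $\zeta=e^{2\pi i/m}$. For $j\in\Z_m$, let $\rho_j$ and $\gamma_j$ be the eigenvalues of $R$ and $S$ on the vector $(\zeta^{jg})_{g\in\Z_m}$. Then $A$ is similar to the direct sum of the matrices
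  \[A_j=\begin{pmatrix}\rho_j&\gamma_j\\\overline{\gamma_j}&\rho_j\end{pmatrix},\]
  and the upper left block of $e^{itA^\natural}$ is the circulant matrix with eigenvalues
  \[w_j=\frac12\left(e^{it\tau(\rho_j+|\gamma_j|)}+e^{it\tau(\rho_j-|\gamma_j|)}\right).\]
  Clearly $|w_j|\leq1$. If $j$ and $k$ have the same order in $\Z_m$, then $A_j$ and $A_k$ are Galois conjugates, and so $w_j=w_k$.

  Suppose there is uniform mixing at time $t$. By Theorem \ref{thm:main}(e), we have $|\sum_jw_j\zeta^{jg}|^2=m/2$ for all $g$. By Fourier inversion,
  \[\sum_j|w_j|^2=\frac m2\qquad\text{and}\qquad\sum_jw_{j+h}\overline{w_j}=0\quad\text{for all }h\neq0.\]
  Let $p$ be a prime dividing $m$, let $q$ be the largest power of $p$ dividing $m$, and let $h\in\Z_m$ have order $p$. Then $j+h$ has the same order as $j$ unless the component of $j$ in the Sylow $p$-subgroup is $0$ or $-h$. There are $2m/q$ such exceptions, and for every other $j$ we have $w_{j+h}\overline{w_j}=|w_j|^2$. Therefore
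  \[0=\Big|\sum_jw_{j+h}\overline{w_j}\Big|\geq\Big(\frac m2-\frac{2m}q\Big)-\frac{2m}q.\]
  Thus $q\leq8$, and $m$ divides $8\cdot3\cdot5\cdot7=840$.
\end{proof}

For a circulant on $m$ vertices, the same count applies with $|w_j|=1$ and gives $q\leq4$. This bound also follows from the classification of Cao and Luo \cite{cao-luo-circ}.

\section{Almost all graphs}

We now return to graphs that need not be regular. Monterde \cite{monterde} has shown that almost all trees and almost all planar graphs have no uniform mixing. In this section we will prove the same for all graphs. Denote by $\lambda$ the largest absolute value of an eigenvalue other than $\theta_1$.

\begin{thm}\label{thm:gap}
  Suppose $n\geq5$ and $\theta_1>9\lambda$. If $X$ has uniform mixing, then $\theta_1$ is an integer.
\end{thm}
\begin{proof}
  Assume that $\theta_1$ has degree $d\geq2$ over $\Q$. By Theorem \ref{thm:edges}, the polytope $\Delta$ has an edge parallel to some $\sqrt D$. Let $G$ be the Galois group of the field generated by $\Theta$ and $\sqrt D$, and for $\ell\in L$ define the real numbers
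  \[\kappa(\ell):=\frac1{|G|}\sum_{\sigma\in G}\frac{\sigma(\sqrt D)}{\sqrt D}\,\sigma(\ell)\qquad\text{and}\qquad\psi(\ell):=\ell-\kappa(\ell).\]
  Then $\psi$ is a homomorphism that vanishes on $L\cap\Q\sqrt D$. We will find where it attains its maximum on $\Theta$.

  If $\theta$ is not conjugate to $\theta_1$, then $|\psi(\theta)|\leq2\lambda$. Suppose $d\geq3$. For each conjugate $\theta$ of $\theta_1$ we have $|\kappa(\theta)|\leq\theta_1/3+\lambda$. So $\psi(\theta_1)\geq2\theta_1/3-\lambda$, while $\psi(\theta)\leq\theta_1/3+2\lambda$ for every other eigenvalue. The maximum is therefore attained at $\theta_1$ alone.

  Now suppose $d=2$. Write $\theta_1=a+a'$ and its conjugate as $\theta'=a-a'$, with $a$ rational. Both $a$ and $a'$ are greater than $4\lambda$. The pair $(\psi(\theta_1),\psi(\theta'))$ equals $(a',-a')$ if $D=1$, equals $(a,a)$ if $a'\in\Q\sqrt D$, and equals $(\theta_1,\theta')$ otherwise. So the maximum is attained at $\theta_1$ alone, except when $a'\in\Q\sqrt D$, in which case it is attained exactly at $\theta_1$ and $\theta'$.

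  Choose a weight $\omega$ that vanishes on $L\cap\Q\sqrt D$ and is so close to $-\psi$ that its minimum on $\Theta$ is attained at these same eigenvalues. It is tropical by Corollary \ref{cor:hyperplane}. By Lemma \ref{lem:count} we must be in the exceptional case, and there is a matrix
  \[M=\alpha E_{\theta_1}+\alpha'E_{\theta'},\qquad\alpha,\alpha'\neq0,\]
  with exactly $2n$ nonzero entries. We will show that this is impossible.

  Write $E_{\theta_1}=xx^T$ and $E_{\theta'}=x'x'^T$, where $x$ is positive. The vector $x'$ has no zero entry, since $E_{\theta'}$ is a conjugate of $E_{\theta_1}$. Let $f_u=x'_u/x_u$ and $\eta=-\alpha/\alpha'$, so that $M_{u,v}=0$ if and only if $f_uf_v=\eta$. As $x$ and $x'$ are orthogonal, the sign of $f$ splits the vertices into two nonempty parts, of sizes $k\leq n-k$ say.

  If $\eta$ is not a positive real number, then $M_{u,v}\neq0$ whenever $u$ and $v$ are in the same part. This gives at least $n^2/2>2n$ nonzero entries. So $\eta>0$, and $M_{u,v}\neq0$ whenever $u$ and $v$ are in different parts. If $k\geq2$, this gives at least $4(n-2)>2n$ nonzero entries. Hence $k=1$, and exactly two nonzero entries remain to be found within the parts.

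  Consider the block of $M$ indexed by the part of size $n-1$. If $f$ is not constant on this part, then every column of the block has a nonzero entry, and there are too many. If $f$ is constant, then the entries of the block are all nonzero, which is again too many, or all zero. In the last case at most one nonzero entry lies within the parts, and we have a contradiction.
\end{proof}

\begin{cor}\label{cor:almostall}
  The proportion of labelled graphs on $n$ vertices that have uniform mixing tends to zero as $n\to\infty$.
\end{cor}
\begin{proof}
  Choose a graph on $n$ vertices uniformly at random. With probability tending to one, it is connected, all of its degrees are $n/2+O(\sqrt{n\log n})$, and $\lambda=O(\sqrt n)$. The last statement is a theorem of F\"uredi and Koml\'os \cite{furedi}. Since $\theta_1$ lies between the least and the greatest degree, Theorem \ref{thm:gap} shows that such a graph can have uniform mixing only if $\theta_1$ is one of $O(\sqrt{n\log n})$ given integers.

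  Adding an edge to a connected graph increases its largest eigenvalue. So the edge sets of the connected graphs with a given value of $\theta_1$ form an antichain among the subsets of a set of size $\binom n2$. By Sperner's theorem, they make up a proportion $O(1/n)$ of all graphs. The result follows, since $\sqrt{n\log n}/n\to0$.
\end{proof}

\section{Further work}

We have shown that $e^{it}$ is algebraic whenever a regular graph has uniform mixing at time $t$. By Kronecker's theorem, what remains of the root-of-unity conjecture is to prove that this number is an algebraic integer and that all of its conjugates lie on the unit circle.

The signed examples of Cao and Luo \cite{cao-luo-root} show that this will not follow from the rationality of the eigenvalues alone. Nor is it enough to look at one conjugate at a time, because the equations for uniform mixing can have solutions off the unit circle even for simple graphs. For $K_5$, for instance, the polynomials $P_{u,v}$ have the common factor $z^5+3+z^{-5}$. The point would be to show that solutions on and off the circle cannot be conjugate.

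For graphs that are not regular, Theorem \ref{thm:edges} still restricts the edges of $\Delta$, but we do not know whether different square roots can occur in the same polytope. This leaves two questions.

\begin{itemize}
  \item Can a regular graph with integer eigenvalues have uniform mixing at a time $t$ for which $e^{it}$ has infinite order?
  \item If an arbitrary graph has uniform mixing at time $t$, must $e^{it\sqrt D}$ be algebraic for some square-free $D$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{balani}
R.~Balani.
Uniform mixing of continuous-time quantum walks on cycles and Schanuel's conjecture.
arXiv:2612.33602, 2026.

\bibitem{cao-luo-circ}
X.~Cao and G.~Luo.
Instantaneous uniform mixing on circulant graphs.
arXiv:2612.38598, 2026.

\bibitem{cao-luo-root}
X.~Cao and G.~Luo.
Uniform mixing and the root-of-unity conjecture on Cayley graphs.
arXiv:2612.46170.

\bibitem{farhi}
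E.~Farhi and S.~Gutmann.
Quantum computation and decision trees.
\textit{Phys. Rev. A}, 58:915--928, 1998.

\bibitem{furedi}
Z.~F\"uredi and J.~Koml\'os.
The eigenvalues of random symmetric matrices.
\textit{Combinatorica}, 1:233--241, 1981.

\bibitem{gmr}
C.~Godsil, N.~Mullin and A.~Roy.
Uniform mixing and association schemes.
\textit{Electron. J. Combin.}, 24(3):P3.22, 2017.

\bibitem{godsil-zhan}
C.~Godsil and H.~Zhan.
Uniform mixing on Cayley graphs.
\textit{Electron. J. Combin.}, 24(3), 2017. arXiv:1504.00721.

\bibitem{haagerup}
U.~Haagerup.
Cyclic $p$-roots of prime length $p$ and related complex Hadamard matrices.
arXiv:0803.2629, 2008.

\bibitem{maclagan}
D.~Maclagan and B.~Sturmfels.
\textit{Introduction to Tropical Geometry}.
Graduate Studies in Mathematics 161. American Mathematical Society, 2015.

\bibitem{monterde}
H.~Monterde.
Local $\epsilon$-uniform mixing in continuous quantum walks.
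arXiv:2603.20977, 2026.

\bibitem{moore}
C.~Moore and A.~Russell.
Quantum walks on the hypercube.
In \textit{RANDOM 2002}, Lecture Notes in Comput. Sci. 2483, pages 164--178. Springer, 2002.

\bibitem{mullin}
N.~Mullin.
\textit{Uniform Mixing of Quantum Walks and Association Schemes}.
PhD thesis, University of Waterloo, 2013.

\bibitem{nonintegral}
Nonintegral Cayley graphs with uniform mixing.
arXiv:2612.49681.

\bibitem{openai}
OpenAI.
Schanuel's conjecture.
Manuscript and Lean formalization, December 2026. \url{https://github.com/openai/math}.

\bibitem{sutherland}
A.~V. Sutherland.
Schanuel's conjecture: verification status.
Online report, December 19, 2026. \url{https://math.mit.edu/~drew/schanuel/}.

\bibitem{ye}
Z.~Ye.
Instantaneous uniform mixing on cycle graphs: unconditional exclusion of even cycles and complete characterization under Schanuel's conjecture.
Manuscript and Lean formalization, December 2026. doi:10.5281/zenodo.25246709.

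\end{thebibliography}

\end{document}
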